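\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SI}{\Sigma}
\newcommand{\ul}{\underline}
\newcommand{\ulF}{\ul{\F}}
\newcommand{\ulf}{\ul{f}}
\newcommand{\ulg}{\ul{g}}
\newcommand{\ulm}{\ul{m}}
\newcommand{\N}{\ul{N}}
\newcommand{\mpi}{\ul{\pi}}
\newcommand{\Kl}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\EP}{E\mathcal{P}}
\newcommand{\tEP}{\widetilde{E}\mathcal{P}}
\newcommand{\rtarr}{\longrightarrow}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainres}{Main Result}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\numberwithin{equation}{section}
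\makeatletter\let\c@equation\c@thm\makeatother

\title{The slices of $\SI^n H\protect\underline{\mathbb{F}}_2$ beyond the Klein four-group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 55N91, 55P91; Secondary 55Q91}

\begin{document}

\begin{abstract}
For every finite group, we determine which slices of the integral suspensions of $H\ulF$ are nontrivial. For $C_2\times C_2\times C_2$ we identify all of these slices, as wedges of at most two representation suspensions of Eilenberg-Mac~Lane spectra. Several of the formulas hold for elementary abelian $2$-groups of any rank, but from rank four on some slices are not such wedges. For the Klein four-group we treat all $RO(G)$-graded suspensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The slice tower of Hill, Hopkins, and Ravenel \cite{HHR} filters a genuine $G$-spectrum using the spheres of regular representations, much as the Postnikov tower uses ordinary spheres. We work with Ullman's {\bf regular} version \cite{U}.

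\begin{defn}
Let $G$ be a finite group, and let $\rho_H$ be the regular representation of a subgroup $H$. A $G$-spectrum $X$ is $\geq m$ if it can be built, by colimits and extensions, from the spectra $G_+\wedge_H S^{k\rho_H}$ with $k|H|\geq m$. It is $\leq m$ if every map to it from a spectrum which is $\geq m+1$ is null.
\end{defn}

Each $X$ sits in a fiber sequence $P_mX\to X\to P^{m-1}X$ whose outer terms are $\geq m$ and $\leq m-1$. Its {\bf $m$-slice} is $P^m_mX=P^mP_mX$.

Already the suspensions of Eilenberg-Mac~Lane spectra have complicated slices; for cyclic groups, see \cite{Y} and \cite{A}. For the Klein four-group $\Kl=C_2\times C_2$ and $n\geq0$, Guillou and Yarnall \cite{GY} computed all slices of $\SI^nH\ulF$. Besides the $n$-slice, these occur in the even dimensions in $(n,2n-4]$ and the multiples of four in $(n,4n-12]$, and each has the form $\SI^VH\ul M$. Integral coefficients were then treated for $\Kl$ by Slone \cite{S} and for $Q_8$ by Guillou and Slone \cite{GS}. Recently, Ghosh and Kumar \cite{GK} expressed the dimensions of the top and bottom slices of any $\SI^VH\ul M$ in terms of geometric fixed points. Over $\Kl$, they also described the $|V|$-slice of $\SI^VH\ulF$ under certain inequalities on $V$, and part of the tower when $V$ is a multiple of one sign representation.

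We extend the theorem of Guillou and Yarnall both to larger groups and to more general suspensions. For a $2$-group $H$, let $\rk H$ be its minimal number of generators.

\begin{mainres} Let $n\geq0$.
\begin{enumerate}
\item For any finite group $G$, the slice $P^m_m\SI^nH\ulF$ is nontrivial if and only if either $m=n$, or $G$ has a $2$-subgroup $H$ such that
\[ |H| \text{ divides } m \qquad\text{and}\qquad n<m\leq |H|\,(n-\rk H-1).\]
\item For $G=C_2^3$, every slice of $\SI^{\pm n}H\ulF$ is a wedge of at most two spectra $\SI^VH\ul M$. The representations and Mackey functors are listed in Theorem~\ref{Rank3}.
\item For $G=C_2^r$ with $r\geq4$, and $n\equiv5,6\pmod 8$, the $n$-slice of $\SI^nH\ulF$ is not a wedge of spectra $\SI^VH\ul M$.
\item For $G=\Kl$ and every $V\in RO(\Kl)$, each slice of $\SI^VH\ulF$ has the form $\SI^{V'}H\ul M$. Those in dimensions not divisible by four are listed in Theorem~\ref{KleinThm}.
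\end{enumerate}
\end{mainres}

Part (1) and its analogue for negative suspensions are Theorem~\ref{Location}, and part (3) is Theorem~\ref{Rank4}. We deduce part (2) from formulas that hold for $C_2^r$ with $r$ arbitrary (Proposition~\ref{nSlice} and Theorem~\ref{Higher}). When $r\geq4$, these identify many of the slices located in (1), but not all of them.

Background is collected in Section~\ref{sec:background}, and the case of $C_2$ is recalled in Section~\ref{sec:C2}. Section~\ref{sec:poly} introduces the Mackey functors of polynomials in which the answer is expressed. The general results on slices are in Section~\ref{sec:slices}, and they are applied in ranks three and higher in Section~\ref{sec:rank3}. Section~\ref{sec:Klein} returns to $\Kl$.

\section{Background}\label{sec:background}

\subsection{Representations}

Elementary abelian groups will be $2$-groups, written additively, and $e$ is the trivial subgroup. For such a group $G$, we identify a character $\lambda$ with a one-dimensional representation, and also with a linear form in the polynomial ring $H^*(G)=H^*(BG;\F)$. The product of the nonzero linear forms is denoted $\Delta_G$. For $V\in RO(G)$ and $v\in G$, we set
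\[ w_V(v)=|V|-|V^{\langle v\rangle}|.\]
We abbreviate $\rho_G$ to $\rho$.

\subsection{Mackey functors}

We follow the notation of \cite{GY}. The dual of $\ul M$ is $\ul M^*$. Over a $2$-group $G$, the Mackey functors $\ulf$ and $\ulg$ have the value $\F$ at $e$ and at $G$, respectively, and vanish elsewhere. We set $\ulm=\ulF/\ulf$.

For a quotient map $q\colon G\to G/H$, let $q^*$ be the inflation of spectra, left adjoint to $H$-fixed points. The geometric pullback $\phi_H^*A$ is the localization of $q^*A$ which is trivial on the subgroups not containing $H$ and has $H$-fixed points $A$. The same symbol denotes extension by zero of Mackey functors. For elementary abelian $G$, we write
\[ \phi^*_{(j)}\ul M=\bigoplus_{\rk H=j}\phi_H^*\ul M.\]

\subsection{Fixed points and duality}

Let $\mathcal P$ be the family of proper subgroups of $H$, and set
\[ \Phi^HX=(\tEP\wedge X)^H,\qquad \Gamma^HX=F(\tEP,X)^H.\]
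Both functors convert $\SI^V$ to $\SI^{|V^H|}$, and both agree with $X^H$ if $X$ is trivial on the proper subgroups of $H$. For an ordinary spectrum $A$ and a real number $t$, we write $A\geq t$ or $A\leq t$ if its homotopy is concentrated in that range.

If $\mpi_iX=0$ for $i>t$, then $\Gamma^HX\leq t$, and $\pi_t\Gamma^HX$ consists of the classes in $\pi_t^HX$ which restrict to zero on all proper subgroups. Moreover, $\pi_{-1}\Gamma^HH\ul M$ is the cokernel of the map from $\ul M(H)$ to the group $H^0_H(\EP;\ul M)$ of compatible families on proper subgroups. For $H\neq e$ elementary abelian, this gives
\begin{equation}\label{GammaBounds}
\begin{gathered}
\Gamma^HH\ulF\leq-2,\qquad \Gamma^HH\ulf\leq-\min(\rk H,2),\\
\Gamma^HH\ulm\leq1-\min(\rk H,3).
\end{gathered}
\end{equation}
The last bound uses that the poset of nontrivial proper subgroups is connected in rank at least three.

Let $D$ denote Brown-Comenetz duality. We have $D\SI^VH\ul M\simeq\SI^{-V}H\ul M^*$ and $\Gamma^HDX\simeq D\Phi^HX$.

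\subsection{The slice filtration}

Slices commute with restriction to subgroups. We also use the following known results.

\begin{thm}\label{Known} Let $G$ be a finite group and $X$ a $G$-spectrum.
\begin{enumerate}
\item \cite[Theorem A]{HY} $X\geq m$ if and only if $\Phi^HX\geq m/|H|$ for all $H\leq G$.
\item \cite[Section 4]{HHR}, \cite{U} $P^{m+|G|}_{m+|G|}\SI^\rho X\simeq\SI^\rho P^m_mX$, and $P^{k|G|}_{k|G|}X\simeq\SI^{k\rho}H\mpi_{k\rho}X$.
\item \cite[Section I.7]{U2} $P^m_mDX\simeq DP^{-m}_{-m}X$.
\end{enumerate}
\end{thm}

The next lemma is the usual isotropy separation argument; compare the stratified approach to slices in \cite{W}.

\begin{lem}\label{Obstruction}
Suppose that for each $H\leq G$ there is an integer $t_H$ with $\Phi^HY\geq t_H$ and $\Gamma^HZ\leq t_H-1$. Then the space of $G$-maps $Y\to Z$ is contractible. In particular, $Z\leq m$ if and only if $\Gamma^HZ\leq m/|H|$ for all $H$.
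\end{lem}

\begin{proof}
The space of maps $\EP_+\wedge Y\to Z$ is a limit of mapping spaces over proper subgroups, and so is contractible by induction. The space of maps $\tEP\wedge Y\to Z$ is that of maps $\Phi^GY\to\Gamma^GZ$, which is also contractible. By Theorem~\ref{Known}(1), this proves that the last condition is sufficient. It is necessary because the $H$-spectrum $\SI^k\tEP$ is $\geq k|H|$.
\end{proof}

\begin{defn}
An $m$-slice $Z$ is {\bf saturated} if $\Gamma^HZ\leq m/|H|-1$ whenever $|H|$ does not divide $m$.
\end{defn}

\begin{lem}\label{Detect}
Let $Z\to Z'$ be a map of $m$-slices, with $Z$ saturated. If it restricts to an equivalence on all subgroups of order dividing $m$, then it is an equivalence. In particular, an $m$-slice which is trivial on these subgroups is trivial.
\end{lem}

\begin{proof}
Otherwise, let $H$ be a minimal subgroup on which the cofiber $C$ is nontrivial. Then $C^H\simeq\Phi^HC\simeq\Gamma^HC$ is both $\geq m/|H|$ and $\leq m/|H|$. As $m/|H|$ is not an integer, $C^H$ is trivial, a contradiction.
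\end{proof}

The following is modeled on Ullman's description of the slices of $\SI H\ul M$ \cite[Section 5]{U}.

\begin{lem}\label{FirstSlice}
Let $G$ be elementary abelian, $0\leq j\leq\rk G$, and suppose that $Y$ is $\geq2^j+1$ on every subgroup of rank less than $j$. Let $\ul M'\subseteq\mpi_1Y$ consist of the classes whose restrictions to all subgroups of rank $j$ vanish. Then
\[ P^{2^j}_{2^j}Y\simeq\SI H(\mpi_1Y/\ul M').\]
\end{lem}

\begin{proof}
Call the right side $Z$. On subgroups of rank less than $j$, the spectrum $Y$ is $2$-connective, so $Z$ is trivial there. Hence $Z\geq2^j$. Also $\Gamma^HZ\leq1$ for all $H$, and $\pi_1\Gamma^HZ=0$ if $\rk H>j$, so $Z\leq2^j$.

The fiber of the map from the Postnikov cover $\tau_{\geq1}Y$ to $Z$ is $1$-connective. It is $2$-connective in rank $j$ and agrees with $Y$ in lower ranks. It is therefore $\geq2^j+1$. Since $\tau_{\leq0}Y\leq0$, the claim follows.
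\end{proof}

\subsection{Borel cohomology}

Let $B=F(EG_+,H\ulF)$, so that $\pi_{-t}^HB=H^t(H)$, and $\Gamma^HB\simeq\ast$ for $H\neq e$. The space of self-equivalences of the ordinary spectrum $H\F$ is contractible. Any $G$-spectrum $Y$ with underlying spectrum $\SI^dH\F$ thus has a canonical map
\[ Y\rtarr F(EG_+,Y)\simeq\SI^dB.\]
Its cofiber $C$ has $\Gamma^eC\simeq\ast$, and $\Gamma^HC\simeq\SI\Gamma^HY$ for $H\ne e$. Under these maps, the Euler class $a_\lambda\colon S^0\to S^\lambda$ acts as multiplication by $\lambda\in H^1(G)$. Lemma~\ref{Obstruction} gives the following.

\begin{lem}\label{BorelCompare}
If $Y$ is as above and $\Gamma^HY\leq\frac{m-1}{|H|}-1$ for all $H\neq e$, then $C\leq m-1$, and hence $P_mY\simeq P_m\SI^dB$.
\end{lem}

\section{\texorpdfstring{Review of $G=C_2$}{Review of G=C2}}\label{sec:C2}

We recall the calculation of \cite[Section 3]{GY}. Let $\sigma$ be the sign representation, and consider $\SI^{a(\sigma-1)}H\ulF$ together with its map to $B$.
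\begin{itemize}
\item If $a\geq0$, its homotopy is $\ulF$ in degree $0$ and $\ulg$ in degrees $-a,\dots,-1$. It is the Postnikov cover $\tau_{\geq-a}B$.
\item If $a=-1$, it is $H\ulf$.
\item If $a\leq-2$, its homotopy is $\ulF^*$ in degree $0$ and $\ulg$ in degrees $1,\dots,-a-2$.
\end{itemize}
In particular, it has a single homotopy Mackey functor exactly when $a\in\{0,-1,-2\}$. It is always indecomposable, since its ring of self-maps is $\F$.

\section{Mackey functors of polynomials}\label{sec:poly}

\begin{notn}
Throughout, $\ep\in\{0,2\}$, and
\[ E_0=H\ulF,\qquad E_2=H\ulF^*.\]
Thus $E_\ep$ restricts to $\SI^{-\ep(\sigma-1)}H\ulF$ on a subgroup of order two.
\end{notn}

Let $G$ be elementary abelian. For $p\in H^*(G)$ and $0\neq v\in G$, let $\deg_vp$ be the degree in $z$ of the polynomial $p(x+zv)$. If $v$ is the first vector of a basis, this is the degree of $p$ in the first variable. We put $\deg_v0=-\infty$. Note that $\deg_v\Delta_G=|G|/2$.

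\begin{defn}
The Mackey functor $\N^a_t$ is given by
\[ \N^a_t(H)=\{p\in H^t(H) : \deg_vp\leq a\text{ for all }0\neq v\in H\}.\]
Its restrictions are those of polynomials, its proper transfers are zero, and its Weyl actions are trivial. It is a sub-Mackey functor of $\mpi_{-t}B$.
\end{defn}

\begin{lem}\label{DegreeBound}
For $V\in RO(G)$, every $p$ in the image of $\pi^G_{|V|-t}\SI^VE_\ep\to H^t(G)$ satisfies $\deg_vp\leq w_V(v)-\ep$ for all $v\neq0$.
\end{lem}

\begin{proof}
Write $G=C\times K$ with $C=\langle v\rangle$, and put $a=w_V(v)-\ep$ and $Y=\SI^{V-|V|}E_\ep$. The map $Y^G\to B^G=(B^C)^{hK}$ factors through $(Y^C)^{hK}$. If $a\geq0$, then by Section~\ref{sec:C2} the $K$-map $Y^C\to B^C$ factors through $\tau_{\geq-a}B^C$. As $K$ acts trivially on $B^C$, the image lies in $H^{\leq a}(C)\otimes H^*(K)$. If $a<0$, then $Y^C\geq0$ and $B^C\leq0$, and the map is zero on $\pi_0$. It is therefore null as a map of spectra with $K$-action.
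\end{proof}

For actual representations these bounds describe the homotopy exactly. For $\ep=0$, the groups below were computed by Holler and Kriz \cite{HK}, and the exact sequence in the proof is that of Hausmann and Schwede \cite{HS}. For $\ep=2$, their dimensions follow from work of Swartz \cite{Sw}. The spaces of polynomials are mod $2$ versions of the external and internal spaces of zonotopal algebra \cite{AP,HR}.

\begin{prop}\label{Homotopy}
Let $U$ be an actual representation of $G$, faithful if $\ep=2$. Then $\pi^G_{|U|-t}\SI^UE_\ep$ maps isomorphically onto
\[ Q_t(G,U)=\{p\in H^t(G):\deg_vp\leq w_U(v)-\ep\text{ for all }v\neq0\}.\]
In particular, if $k\geq1$, or if $k=\ep=0$, then
\[ \mpi_{k|G|-t}\SI^{k\rho}E_\ep\cong\N^{k|G|/2-\ep}_t,\]
and in this Mackey functor all restrictions to nontrivial subgroups are surjective.
\end{prop}

\begin{proof}
We induct on $|G|$ and $|U|$. We may assume that $G\neq e$ and $U^G=0$.

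Suppose first that $U=U'+\lambda$, where $U'$ also satisfies the hypothesis, and let $K=\ker\lambda$. By induction $\pi^G_*\SI^{U'}E_\ep$ embeds in $H^*(G)$, so $a_\lambda$ is injective on it. The cofiber sequence $G/K_+\to S^0\to S^\lambda$ therefore gives a short exact sequence
\[ 0\to\pi^G_{|U|-t}\SI^{U'}E_\ep\xrightarrow{a_\lambda}\pi^G_{|U|-t}\SI^UE_\ep\xrightarrow{\mathrm{res}}\pi^K_{|U|-t}\SI^UE_\ep\to0.\]
By Lemma~\ref{DegreeBound}, it maps to the sequence
\[ 0\to Q_{t-1}(G,U')\xrightarrow{\lambda}Q_t(G,U)\to Q_t(K,U),\]
which is exact because $\deg_v$ is additive on products. The outer comparison maps are isomorphisms by induction, so the middle one is too.

Now suppose that no character can be removed. If $\ep=0$, then $U=0$ and both sides consist of the constants. If $\ep=2$, then $U$ is the sum of a basis of characters. Some $v$ has $w_U(v)=1$, so $Q_t(G,U)=0$. On the other side, $\pi_*^G\SI^UE_2$ is the reduced homology of $S^U/G$. This space is the one-point compactification of an orthant, and is contractible.

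Finally, the short exact sequence shows that restriction to $K$ is onto. It applies to $U=k\rho$ and every $\lambda$ when $k\geq1$ and $\rk G\geq2$. Iterating gives the last claim, which is clear when $k=\ep=0$.
\end{proof}

\begin{lem}\label{Range}
Let $a\geq0$, let $H$ have rank $j\geq1$, and set $\ell_j(a)=\sum_{i=0}^{j-1}\lfloor a/2^i\rfloor$ and $\ell_0(a)=0$.
\begin{enumerate}
\item $\N^a_t(H)\neq0$ if and only if $0\leq t\leq\ell_j(a)$.
\item If $s=t-\ell_{j-1}(a)$ is positive, then $\Delta_H^s$ divides every element of $\N^a_t(H)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $a=\sum_{i=1}^ja_i2^{i-1}$, with $a_i\in\{0,1\}$ for $i<j$. Let $\Delta_i$ be the product of the nonzero linear forms in the first $i$ variables. Then $\deg_v\Delta_i\leq2^{i-1}$, so $\prod\Delta_i^{a_i}$ lies in $\N^a_{\ell_j(a)}(H)$. Omitting linear factors gives nonzero elements in all lower degrees.

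For the converse, we induct on $j$, the case $j=1$ being clear. Let $0\neq p\in\N^a_t(H)$ and choose $v$ for which $b=\deg_vp$ is maximal. The coefficient of $z^b$ in $p(x+zv)$ is a nonzero form $h\in H^{t-b}(H/\langle v\rangle)$. Given $v'\notin\langle v\rangle$, choose a basis beginning with $v,v'$. Let $p'$ be the part of $p$ of highest total degree $\delta$ in $x_1,x_2$. Then $\delta\geq b+\deg_{v'}h$. The degree of $p'$ along each of $v$, $v'$, and $v+v'$ is at most $b$, so $p'$ is divisible by $(x_1x_2(x_1+x_2))^{\delta-b}$. Hence $3(\delta-b)\leq\delta$, and so $\deg_{v'}h\leq\delta-b\leq b/2$. By induction,
\[ t\leq b+\ell_{j-1}(\lfloor b/2\rfloor)=\ell_j(b)\leq\ell_j(a).\]

(2) By (1), or trivially if $j=1$, an element of $\N^a_t(H)$ vanishes on each subgroup of index two. It is thus $\Delta_H$ times an element of $\N^{a-2^{j-1}}_{t-2^j+1}(H)$. This change of $(a,t)$ lowers $s$ by one, and we may repeat.
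\end{proof}

When $2^j$ divides $m$, we have
\begin{equation}\label{ellValues}
\ell_j(m/2)=m-m/2^j,\qquad \ell_j(m/2-2)=m-m/2^j-j-1\qquad(j\geq1).
\end{equation}

\begin{cor}\label{Geometric}
Let $H\neq e$ be a finite group. If $H$ is a $2$-group, then $\pi_i\Phi^HE_0\neq0$ exactly when $i\geq0$, and $\pi_i\Phi^HE_2\neq0$ exactly when $i\geq\rk H+1$. Otherwise $\Phi^HE_\ep\simeq\ast$.
\end{cor}

\begin{proof}
If $H$ is elementary abelian, then $\pi_i\Phi^HE_\ep$ is the colimit over $k$ of the groups $\N^{k|H|/2-\ep}_{k(|H|-1)-i}(H)$, along multiplication by $\Delta_H$. These maps are injective, so Lemma~\ref{Range} and \eqref{ellValues} give the claim.

For any $2$-group, $\tEP$ is inflated from the Frattini quotient. The Bredon chains with coefficients in $\ulF$ and $\ulF^*$ are the invariants and coinvariants of the cellular chains, so they may be computed over that quotient.

If $H$ is not a $2$-group, then $1\in\ulF(H)$ is a transfer from a Sylow $2$-subgroup. Thus the ring $\Phi^HE_0$ and its module $\Phi^HE_2$ are trivial.
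\end{proof}

\section{\texorpdfstring{The slices of $\SI^nH\ulF$}{The slices of integral suspensions}}\label{sec:slices}

In this section and the next, we fix $n\geq0$ and study
\[ X=\SI^{-n}E_\ep.\]
For $\ep=0$ this is a negative suspension of $H\ulF$. For $\ep=2$ it determines the slices of a positive suspension, since $P^m_m\SI^nH\ulF\simeq DP^{-m}_{-m}X$. For a $2$-group $H$, set $b(e)=n$, and for $H\neq e$ set
\[ b(H)=\begin{cases}|H|\,n&\ep=0\\ |H|\,(n-\rk H-1)&\ep=2.\end{cases}\]

\begin{thm}\label{Location}
Let $G$ be any finite group. Then $P^{-m}_{-m}X$ is nontrivial if and only if $m=n$, or $n<m\leq b(H)$ for some $2$-subgroup $H$ of order dividing $m$.
\end{thm}

\begin{proof}
We have $\Gamma^HX\leq-n\leq-n/|H|$, so $X\leq-n$. The $(-n)$-slice has a nontrivial underlying spectrum. We may therefore assume that $m>n$. By Corollary~\ref{Geometric} and Theorem~\ref{Known}(1), for any subgroup $H$,
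\begin{equation}\label{LowerBound}
X\!\downarrow_H\ \geq-m+1\iff m>b(L)\text{ for all $2$-subgroups }L\leq H.
\end{equation}
If the slice is nontrivial, then by Lemma~\ref{Detect} it is nontrivial on some subgroup of order dividing $m$. Now \eqref{LowerBound} supplies the required $2$-subgroup.

Conversely, choose a minimal $H$ as in the statement, and write $m=k|H|$. Then $H\neq e$. Working over $H$, we have $\EP_+\wedge X\geq-m+1$ by \eqref{LowerBound}. Thus $X$ and $\tEP\wedge X$ have the same $(-m)$-slice. It is nontrivial, since
\[ \pi^H_{-k\rho_H}(\tEP\wedge X)=\pi_{n-k}\Phi^HE_\ep\neq0\]
by Corollary~\ref{Geometric}.
\end{proof}

From now on, $G$ is elementary abelian of rank $r\geq1$. We write $b_j$ for $b(C_2^j)$.

\subsection{\texorpdfstring{The $n$-slice}{The n-slice}}

The spectrum $\SI^mB$ is $\leq m$, so
\[ T_m:=P_m\SI^mB\]
is an $m$-slice. For $H\neq e$ we have $\Gamma^HT_m\simeq\SI^{-1}\Gamma^HP^{m-1}\SI^mB$, which shows that $T_m$ is saturated. The spectra $T_m$ are compatible with restriction, and $T_{m+|G|}\simeq\SI^\rho T_m$. Let $\Theta$ denote the Postnikov cover $\tau_{\geq-1}B$.

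\begin{prop}\label{nSlice}
If $\ep=2$ and $n\leq4$, then $X$ is a $(-n)$-slice. If $\ep=0$ or $n\geq3$, then $P_{-n}X=P^{-n}_{-n}X\simeq T_{-n}$. Furthermore,
\[ T_m\simeq\begin{cases}
\SI^mH\ulF^*&m=-4,-3\\
\SI^mH\ulf&m=-2,-1\\
\SI^mH\ulF&m=0,1\\
\SI^m\Theta&m=2,3.
\end{cases}\]
\end{prop}

\begin{proof}
The first claim follows from \eqref{LowerBound}, since $2^j(n-j-1)\leq n$ for $n\leq4$. For $H\neq e$, we have $\Gamma^HX\leq-n-2+\ep$. This is at most $-\frac{n+1}2-1$ if $\ep=0$ or $n\geq3$, so Lemma~\ref{BorelCompare} gives the second claim. Together these identify $T_{-4}$ and $T_{-3}$.

Each remaining spectrum in the list is $\geq m$ by Theorem~\ref{Known}(1). For $H\ulf$, this uses the bound $\Phi^HH\ulf\geq\min(\rk H,2)$, which is dual to \eqref{GammaBounds}. It remains to check the hypothesis of Lemma~\ref{BorelCompare}. For $-2\leq m\leq1$, it follows from \eqref{GammaBounds}. For $H\neq e$, we have
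\[ \Gamma^H\Theta\simeq\SI^{-1}\Gamma^H\tau_{\leq-2}B\leq-3.\]
The group in degree $-3$ consists of the quadratic forms divisible by $\Delta_H$. It vanishes if $\rk H\geq2$, and then $\Gamma^H\Theta\leq-4$. This gives the hypothesis for $m=2,3$.
\end{proof}

\subsection{The other slices}

Many of the remaining slices are pulled back from quotient groups, as was also found for $Q_8$ in \cite{GS}. The next lemma produces the comparison maps.

\begin{lem}\label{Pullback}
Let $H<G$ and $c\geq1$, and form $T_{-c}$ over the group $G/H$. Then $\phi_H^*T_{-c}$ is a saturated $(-c|H|)$-slice. If $Y$ is an $H\ulF$-module, then each $y\in\pi^G_{-c}Y$ determines a map
\[ \phi_H^*T_{-c}\rtarr P^{-c|H|}_{-c|H|}Y\]
which takes the generator of $\pi^H_{-c\rho_H}\phi_H^*T_{-c}\cong\F$ to $a_{\rho_H-1}^c\cdot\mathrm{res}^G_Hy$.
\end{lem}

\begin{proof}
If $L\geq H$, the values of $\Phi^L$ and $\Gamma^L$ on $\phi_H^*T_{-c}$ are $\Phi^{L/H}T_{-c}$ and $\Gamma^{L/H}T_{-c}$. Otherwise they are trivial. This gives the first claim.

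The fiber of $q^*T_{-c}\to\phi_H^*T_{-c}$ has trivial $L$-geometric fixed points if $L\geq H$. For other $L$, these geometric fixed points are
\[ \Phi^{q(L)}T_{-c}\ \geq\ \frac{-c|L\cap H|}{|L|}\ \geq\ \frac{-c|H|+1}{|L|}.\]
Hence $\phi_H^*T_{-c}$ is the $(-c|H|)$-slice of $q^*T_{-c}$. Proposition~\ref{nSlice} gives an underlying equivalence $T_{-c}\to\SI^{-c}H_{G/H}\ulF$. We now apply the slice functor to the composite
\[ q^*T_{-c}\rtarr\SI^{-c}q^*H_{G/H}\ulF\rtarr\SI^{-c}H_G\ulF\xrightarrow{\ y\ }Y.\]
The fundamental class of $T_{-c}$ inflates to a class $\iota\in\pi^H_{-c}q^*T_{-c}$, which maps to $\mathrm{res}^G_Hy$. Since $a_{\rho_H-1}^c\iota$ maps to the generator of $\pi^H_{-c\rho_H}\phi_H^*T_{-c}$, we are done.
\end{proof}

\begin{notn}\label{LevelNotn}
Let $m>n$, and suppose that $P^{-m}_{-m}X$ is nontrivial. Let $j\geq1$ be the least integer with $m\leq b_j$. By Theorem~\ref{Location}, $j\leq r$ and $2^j$ divides $m$. Write
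\[ m=k|G|+2^jc,\qquad 0\leq c<2^{r-j},\]
and set
\[ a=m/2-\ep,\qquad t=m-n,\qquad s=(m-b_{j-1})/2^{j-1}.\]
By \eqref{ellValues}, $s$ is the positive integer $t-\ell_{j-1}(a)$. Finally, let
\[ u=\dim\N^a_t(C_2^j),\qquad u'=\dim\N^a_t(C_2^{j+1})-(2^{j+1}-1)u.\]
\end{notn}

\begin{thm}\label{Higher}
With this notation, the spectrum $\SI^{k\rho}P^{-m}_{-m}X$ is given as follows.
\begin{enumerate}
\item If $c=0$, it is $H\N^a_t$.
\item If $c=2^{r-j}-1>0$, it is $\SI^{1-\rho}H\ul M$. Here $\ul M$ is the quotient of $\N^{a+2^{j-1}}_{t+2^j-1}$ by the forms which vanish on all subgroups of rank $j$.
\item If $c$ is odd and $c\leq s$, it is a wedge of $u$ copies of $\bigvee_{\rk H=j}\phi_H^*T_{-c}$. In particular, if $c=1$, it is $\SI^{-1}H(\phi^*_{(j)}\ulf)^u$.
\item If $c=2$ and $s\geq2$, it is $\SI^{-2}H(\phi^*_{(j)}\ulf)^u\vee\SI^{-1}H(\phi^*_{(j+1)}\ulf)^{u'}$.
\item If $c=2$ and $s=j=1$, it is $\SI^{-2}H\ulm^*$.
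\end{enumerate}
\end{thm}

These cases include every slice with $j\geq r-2$, with at most one exception, and there is no exception when $r\leq3$.

\begin{proof}
Let $Y=\SI^{k\rho}X$, so that the spectrum in question is the $(-2^jc)$-slice $Z$ of $Y$. If $L\neq e$ has order dividing $m$, then Theorem~\ref{Known}(2) and Proposition~\ref{Homotopy} give
\begin{equation}\label{Restricted}
(P^{-m}_{-m}X)\!\downarrow_L\ \simeq\ \SI^{-(m/|L|)\rho_L}H\N^a_t.
\end{equation}
This proves (1). Note that $\N^a_t$ vanishes in ranks less than $j$, and that $u>0$.

For (2), the spectrum $\SI^\rho Y$ is $\geq2^j+1$ in ranks less than $j$, by \eqref{LowerBound}. We apply Lemma~\ref{FirstSlice} to it, and compute its $\mpi_1$ by Proposition~\ref{Homotopy}.

For (3) and (4), suppose that $1\leq c\leq s$, and let $H$ have rank $j$. By Lemma~\ref{Range}(2),
\[ \N^a_t(H)=\Delta_H^c\cdot\N^{k|G|/2-\ep}_{k|G|-n+c}(H).\]
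As this is nonzero, we cannot have both $k=0$ and $\ep=2$. Proposition~\ref{Homotopy} then identifies the second factor with $\pi^H_{-c}Y$, and shows that its elements are restricted from $G$. We lift a basis and apply Lemma~\ref{Pullback}. Doing so for every $H$ gives a map
\[ \bigvee_{\rk H=j}(\phi_H^*T_{-c})^{\vee u}\rtarr Z,\]
which is an equivalence on all subgroups of rank at most $j$. If $c$ is odd, these are all the subgroups of order dividing $2^jc$. Lemma~\ref{Detect} now proves (3).

If $c=2$, we must also consider the subgroups $K$ of rank $j+1$. The kernel $A_K$ of the restriction map $\N^a_t(K)\to\bigoplus_{H<K}\N^a_t(H)$ consists of the forms divisible by $\Delta_K$, so that $A_K=\Delta_K\cdot\pi^K_{-1}Y$. Applying Lemma~\ref{Pullback} as before, we enlarge the source by one copy of $\phi_K^*T_{-1}$ for each element of a basis of $A_K$. Over $K/H\cong C_2$ we have $T_{-2}\simeq\SI^{-\rho}H\ulF$. The enlarged source therefore restricts on $K$ to $\SI^{-\rho_K}H\ul S$, where
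\[ \ul S=(\ulg\otimes A_K)\oplus\bigoplus_{H<K,\ \rk H=j}(\phi_H^*\ulF)^u.\]
The map $\ul S\to\N^a_t$ is an isomorphism at the proper subgroups of $K$, and on the kernels of restriction to them. Since $\ul S(K)\to\bigoplus_H\ul S(H)$ is onto, it is an isomorphism at $K$ as well. In particular $\dim A_K=u'$. Lemma~\ref{Detect} and Proposition~\ref{nSlice} prove (4).

In case (5), we have $n=m-1=k|G|+3$. If $\ep=2$, then $m\leq b_1$ forces $n\geq5$. Thus for either value of $\ep$ and all $H\neq e$,
\[ \Gamma^HX\leq-n-2+\ep\leq-\tfrac{m+1}2-1.\]
By Lemma~\ref{BorelCompare}, $X$ and $\SI^{-n}B$ have the same $(-m)$-slice, so $Z$ is the $(-4)$-slice of $\SI^{-3}B$. By the same lemma and \eqref{GammaBounds}, this is also the $(-4)$-slice of $\SI^{-3}H\ulf$. Consider the fiber sequence
\[ \SI^{-3}H\ulF^*\rtarr\SI^{-3}H\ulf\rtarr\SI^{-2}H\ulm^*.\]
The first term is a $(-3)$-slice. The last is $\leq-4$ because $\ulm^*(e)=0$, and it is $\geq-4$ by the dual of \eqref{GammaBounds}. This proves (5).
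\end{proof}

\section{Ranks three and higher}\label{sec:rank3}

\subsection{\texorpdfstring{The slices over $C_2^3$}{The slices in rank three}}

Let $G$ have basis $v_1,v_2,v_3$, and put $v_0=v_1+v_2+v_3$. Let $W$ be the sum of the three characters in the dual basis. One more Mackey functor is needed.

\begin{defn}
The Mackey functor $\ul\theta$ has the value $\F$ at $e$, $\langle v_0\rangle$, $\langle v_i\rangle$, and $\langle v_0,v_i\rangle$, for $i=1,2,3$, and vanishes elsewhere. Its nonzero structure maps along inclusions of index two are
\[ \ul\theta\langle v_i\rangle\xrightarrow{\mathrm{res}}\ul\theta(e)\xrightarrow{\mathrm{tr}}\ul\theta\langle v_0\rangle
\qquad\text{and}\qquad
\ul\theta\langle v_i\rangle\xrightarrow{\mathrm{tr}}\ul\theta\langle v_0,v_i\rangle\xrightarrow{\mathrm{res}}\ul\theta\langle v_0\rangle.\]
\end{defn}

\begin{prop}\label{ThetaProp}
Over $C_2^3$, there is an equivalence $\Theta\simeq\SI^{W-3}H\ul\theta$.
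\end{prop}

\begin{proof}
Let $Y=\SI^{3-W}\Theta$. On a subgroup $\langle v\rangle$, the spectrum $\Theta$ restricts to $\SI^{\sigma-1}H\ulF$. So $Y$ restricts to $H\ulF$, $H\ulf$, or $H\ulF^*$, according as $w_W(v)$ is $1$, $2$, or $3$.

Let $L$ have rank at least two, and let $U$ be the sum of a basis of its characters. Then $(\SI^{-U}\Theta)^L$ is the total fiber of the cube of restrictions from $\Theta^L$ to the coordinate subgroups. On homotopy groups, this cube is a sum of cubes spanned by $1$ and by the individual coordinates. Each of these is constant in some direction, so $(\SI^{-U}\Theta)^L\simeq\ast$. This shows that $Y^L\simeq\ast$ if $L$ is $G$ or a coordinate plane.

On any other plane $L$, we can write $W=U+\lambda$, with $U$ as above and $\lambda\neq0$. Then $(\SI^\lambda Y)^L\simeq\ast$, so the transfer $Y^{\ker\lambda}\to Y^L$ is an equivalence. On the plane of vectors of even weight, the source is trivial. On $\langle v_0,v_i\rangle$, the character $\lambda$ is the one occurring twice in $W$, and its kernel is $\langle v_i\rangle$. Thus $Y$ is an Eilenberg-Mac~Lane spectrum with the stated values. The double coset formula determines the remaining structure maps.
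\end{proof}

We state the answer for $DX$. This is $\SI^nH\ulF$ when $\ep=2$. When $\ep=0$, the duals of the listed spectra are the slices of $\SI^{-n}H\ulF$. Recall that $\SI^nH\ulF$ is itself an $n$-slice if $0\leq n\leq4$.

\begin{thm}\label{Rank3}
Let $G=C_2^3$, and assume that $n\geq3$ if $\ep=2$. Then
\[ P^n_nDX\simeq\begin{cases}
\SI^{k\rho+i+3-W}H\ul\theta^*&n=8k+i,\quad i=-3,-2\\
\SI^{k\rho+i}H\ulF^*&n=8k+i,\quad i=-1,0\\
\SI^{k\rho+i}H\ulf&n=8k+i,\quad i=1,2\\
\SI^{k\rho+i}H\ulF&n=8k+i,\quad i=3,4.
\end{cases}\]
The other nontrivial slices lie in the dimensions $m\in(n,b_j]$ divisible by $2^j$, for $j=1,2,3$, where
\[ (b_1,b_2,b_3)=\begin{cases}(2n-4,\ 4n-12,\ 8n-32)&\ep=2\\ (2n,\ 4n,\ 8n)&\ep=0.\end{cases}\]
For these $m$, the slice $P^m_mDX$ is as follows.
\[\renewcommand{\arraystretch}{1.35}
\begin{array}{lll}
\hline
m&\text{condition}&P^m_mDX\\ \hline
8k& &\SI^{k\rho}H\big(\N^{m/2-\ep}_{m-n}\big)^*\\
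8k+2& &\SI^{k\rho+1}H\phi^*_{(1)}\ulf\\
8k+4&m=n+1\leq b_1&\SI^{k\rho+2}H\ulm\\
8k+4&n+2\leq m\leq b_1&\SI^{k\rho+2}H\phi^*_{(1)}\ulf\ \vee\ \SI^{k\rho+1}H(\phi^*_{(2)}\ulf)^{m-n-2}\\
8k+4&m>b_1&\SI^{k\rho+1}H(\phi^*_{(2)}\ulf)^{2n-m/2+1-3\ep}\\
8k-2&m=n+1&\SI^{k\rho-1}H(\N^2_2)^*\\
8k-2&m\geq n+2&\SI^{k\rho-1}H\phi^*_{(1)}\ulF^*\\ \hline
\end{array}\]
\end{thm}

\begin{proof}
The list in Proposition~\ref{nSlice} includes every residue modulo $8$. Together with Proposition~\ref{ThetaProp}, it gives the $n$-slice. The dimensions of the other slices come from Theorem~\ref{Location}. To identify them we dualize Theorem~\ref{Higher}, whose first part handles $m=8k$.

If $8$ does not divide $m$, then $j$ is $1$ or $2$ in Notation~\ref{LevelNotn}. If $j=2$, then $c=1$ and $t>a$. The group $\N^a_t(C_2^2)$ consists of all multiples of $\Delta^{t-a}$ of degree $t$, so
\[ u=3a-2t+1=2n-m/2+1-3\ep.\]

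If $j=1$, then $s=t=m-n\leq a$, so the bounds on $\deg_v$ impose no condition. Thus $u=1$ and $u'=t-2$, which settles $c=1$ and $c=2$. For $c=3$, we need the image of $H^{t+1}(-)$ in $\phi^*_{(1)}\ulF$, whose value at $H$ is the space of functions on $H\smallsetminus0$. A quadratic form is determined by its values, so the image is $\N^2_2$ if $t=1$. If $t\geq2$, each nonconstant squarefree monomial in at most three variables has the same values as a monomial of degree $t+1$. The image is then all of $\phi^*_{(1)}\ulF$.
\end{proof}

\begin{eg}
The spectrum $\SI^5H\ulF$ has three slices:
\[ P^5_5=\SI^{\rho-W}H\ul\theta^*,\qquad P^6_6=\SI^{\rho-1}H(\N^2_2)^*,\qquad P^8_8=\SI^\rho H(\N^2_3)^*.\]
On subgroups of rank $1$, $2$, and $3$, the Mackey functor $\N^2_2$ of quadratic forms has dimension $1$, $3$, and $6$. The Mackey functor $\N^2_3$ consists of the cubic forms whose values are all zero, and has dimension $0$, $1$, and $3$.
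\end{eg}

\begin{eg}
Wedges cannot be avoided. The $12$-slice of $\SI^8H\ulF$ is the $\rho$-suspension of
\[ \SI^2H\phi^*_{(1)}\ulf\vee\SI H(\phi^*_{(2)}\ulf)^2.\]
This restricts to $\SI^2H\ulg$ on each subgroup $C$ of order two, and it has the summand $\SI H\ulg$ on each subgroup $K$ of order four. If it were $\SI^VH\ul M$, we would have $|V^C|=2$ and $|V^K|=1$. But then $|V^C|=\sum_{K>C}|V^K|-2|V^G|$ would be odd, the sum being over the three such $K$ containing $C$.
\end{eg}

\subsection{Higher rank}

Wilson observed that there are $C_4$-slices which are not of the form $\SI^VH\ul M$ \cite{W}. For elementary abelian groups of rank at least four, even wedges of these spectra fail to account for the slices of $\SI^nH\ulF$.

\begin{thm}\label{Rank4}
Let $G=C_2^r$.
\begin{enumerate}
\item If $r\geq4$ and $n\equiv5,6\pmod8$, then $P^n_n\SI^nH\ulF$ is not a wedge of spectra $\SI^VH\ul M$.
\item If $n=2^i\geq4$ and $r$ is sufficiently large, then every $RO(G)$-graded suspension of $P^n_n\SI^nH\ulF$ has at least $n/2-1$ nonzero homotopy Mackey functors.
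\end{enumerate}
\end{thm}

\begin{proof}
The slice is $DT_{-n}$. Put $a=\lfloor-n/2\rfloor$. By Proposition~\ref{nSlice} and periodicity, $T_{-n}$ restricts to $\SI^{-n+a(\sigma-1)}H\ulF$ on each subgroup $\langle v\rangle$. Thus $\SI^{V}DT_{-n}$ restricts to an integral suspension of
\begin{equation}\label{Twist}
D\SI^{(a-w_V(v))(\sigma-1)}H\ulF.
\end{equation}
A character is either zero on a subgroup $L$ or nonzero on exactly half of it. Hence, for $L\neq e$,
\begin{equation}\label{Divisible}
\sum_{v\in L}w_V(v)\equiv0\pmod{|L|/2}.
\end{equation}

(1) Given such a wedge, let $\SI^{-V}H\ul M$ be the summand with nontrivial underlying spectrum. The spectra \eqref{Twist} are indecomposable, so they are restrictions of this summand, up to suspension. By Section~\ref{sec:C2}, $w_V(v)\in\{a,a+1,a+2\}$ for every $v\neq0$. As $a\equiv1\pmod4$, no such $w_V(v)$ is divisible by $4$. The mod $2$ reduction of $w_V$ is a homomorphism, so its kernel contains a subgroup $L$ of rank three. The seven nonzero elements of $L$ all have $w_V(v)\equiv2\pmod4$, contradicting \eqref{Divisible}.

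(2) By the Graham-Rothschild theorem \cite{GR}, if $r$ is large, then any coloring of $G\smallsetminus0$ with $n$ colors is constant on $L\smallsetminus0$ for some subgroup $L$ of order $2n$. Color $v$ by $w_V(v)$ modulo $n$. By \eqref{Divisible}, the color of $L\smallsetminus0$ is zero. Since $a=-n/2$, we get $|a-w_V(v)|\geq n/2$ for these $v$. Then \eqref{Twist} has at least $n/2-1$ nonzero homotopy Mackey functors.
\end{proof}

\section{Representation suspensions for the Klein four-group}\label{sec:Klein}

Let $\lambda_1,\lambda_2,\lambda_3$ be the nontrivial characters of $\Kl$, with kernels $H_i=\langle v_i\rangle$. A virtual representation $V$ is determined by its {\bf type} $(d;d_1,d_2,d_3)$, where $d=|V|$ and $d_i=|V^{H_i}|$. The only constraint on the type is the parity condition
\[ d_1+d_2+d_3-d=2|V^\Kl|.\]
Since $V$ is arbitrary, periodicity reduces us to the $m$-slices of $\SI^VH\ulF$ for $-1\leq m\leq2$. The $0$-slice is $H\mpi_{-V}H\ulF$, and for these Mackey functors we refer to \cite{HK} and \cite{EB}. We determine the other three slices.

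\begin{notn}
Let $I\subseteq\{1,2,3\}$. The sub-Mackey functor $\ul F_I\subseteq\ulF$ is nonzero exactly at $e$, at $H_i$ for $i\in I$, and at $\Kl$ if $|I|=3$. For an integer $\nu$, the sub-Mackey functor $\ul M_{I,\nu}\subseteq\bigoplus_{i\in I}\phi^*_{H_i}\ulF$ contains everything at proper subgroups. Its value at $\Kl$ is zero if $\nu<0$, the diagonal of $\F^I$ if $\nu=0$, and all of $\F^I$ if $\nu>0$.
\end{notn}

The numbers $d_i'$ in part (4) below were introduced by Ghosh and Kumar. They obtained the even case, and a cofiber sequence in the odd case, under additional hypotheses on $V$ \cite[Theorems D and E]{GK}.

\begin{thm}\label{KleinThm}
Let $X=\SI^VH\ulF$, where $V\in RO(\Kl)$, and put $I=\{i:d_i\leq1\}$.
\begin{enumerate}
\item The $1$-slice is $\SI H\ul F_I$ if $d=1$. The $(-1)$-slice is $\SI^{-1}H\ul F_J^*$ if $d=-1$, where $J=\{i:d_i\geq1\}$. Otherwise these slices are trivial.
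\item If $d>2$, then $P^2_2X\simeq\SI H\ul M_{I,\nu}$, where $\nu=d-1-\sum_{i\notin I}(d_i-1)$.
\item If $d<2$, then $P^2_2X\simeq\SI^\rho DP^2_2(\SI^{4-V}H\ulF)$, and {\rm(2)} applies to $4-V$.
\item If $d=2$, let $d_i'$ be the element of $\{1,2,3\}$ nearest to $d_i$. If $\sum d_i'$ is even, then $P^2_2X\simeq\SI^{V'}H\ulF$ with $V'$ of type $(2;d_1',d_2',d_3')$. If it is odd, then $P^2_2X\simeq\SI^{V'}H\ulf$ with $V'$ of type $(2;d_1'-1,d_2'-1,d_3'-1)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{Detect}, an odd slice of $X$ is trivial unless its dimension is $d$. We have $DX\simeq\SI^{4-\rho-V}H\ulF$, by \cite[Section 4]{GY} or by Proposition~\ref{nSlice}. This gives (3), and it reduces the $(-1)$-slice to the $1$-slice.

Suppose that $d\geq1$, and define $\nu$ as in (2). We claim that the image of
\[ \pi_1^\Kl X\rtarr\pi_1^\Kl\SI^dB=H^{d-1}(\Kl)\]
is $\prod_{i\notin I}\lambda_i^{d_i-1}\cdot H^\nu(\Kl)$. It is contained in this subspace by Lemma~\ref{DegreeBound}. For the converse we may assume that $\nu\geq0$. Let $U=\sum_{i\notin I}(d_i-1)\lambda_i$. Each class in the subspace extends along $a_U$ to a map $S^{U+1}\to\SI^dB$. We have $|(U+1)^{H_i}|\geq d_i$, and also
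\[ 2|V^\Kl|\leq|U|+3-d=2-\nu\leq2.\]
So $|(U+1)^H|\geq|V^H|$ for all $H\neq e$. By \eqref{GammaBounds}, the cofiber of $X\to\SI^dB$ has $\Gamma^H\leq|V^H|-1$ for these $H$. Lemma~\ref{Obstruction} now shows that the map lifts to $X$, proving the claim.

By Section~\ref{sec:C2}, the map $\pi_1^{H_i}X\to H^{d-1}(H_i)$ is an isomorphism for $i\in I$ and is zero otherwise. If $d>2$ and $i\notin I$, its source is zero. For $d=1$, Lemma~\ref{FirstSlice} with $j=0$ gives (1). For $d>2$, we use that lemma with $j=1$. By the claim, the value at $\Kl$ of the resulting Mackey functor consists of the tuples $(p(v_i))_{i\in I}$ with $p\in H^\nu(\Kl)$. This is $\ul M_{I,\nu}(\Kl)$; note that $\nu\geq2$ if $|I|=3$. This proves (2).

For (4), let $\delta\in\Z^3$ and $|\delta|=\delta_1+\delta_2+\delta_3$. If $|\delta|$ is even, let $X_\delta$ be the suspension of $H\ulF$ by the representation of type $(2;\delta)$. If $|\delta|$ is odd, let it be the suspension of $H\ulf$ by that of type $(2;\delta_1-1,\delta_2-1,\delta_3-1)$. By \eqref{GammaBounds}, Corollary~\ref{Geometric}, and duality,
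\begin{gather*}
\Phi^{H_i}X_\delta\geq\delta_i,\qquad \Gamma^{H_i}X_\delta\leq\delta_i-2,\\
\Phi^\Kl X_\delta\geq|\delta|/2-1,\qquad \Gamma^\Kl X_\delta\leq|\delta|/2-4.
\end{gather*}
Since homotopy groups lie in integer degrees, $X_\delta$ is a $2$-slice when $\delta\in\{1,2,3\}^3$.

Let $\delta'$ be obtained by lowering $\delta_i$ by one. Lemma~\ref{Obstruction} gives a map $X_\delta\to X_{\delta'}$ over $\SI^2B$. Its fiber $Q$ has trivial underlying spectrum, so $\Phi$ and $\Gamma$ agree on $Q$ at the subgroups of order two. The bounds above show that $Q^{H_i}$ is concentrated in degree $\delta_i-2$, that $Q$ is trivial on the other two such subgroups, and that
\[ \Phi^\Kl Q\geq(|\delta|-5)/2,\qquad\Gamma^\Kl Q\leq|\delta|/2-4.\]
If $\delta_i\geq4$ and $|\delta|\geq6$, then $Q\geq3$. If $\delta_i'\leq0$ and $|\delta'|\leq6$, then $\SI Q\leq1$. In either case, $X_\delta$ and $X_{\delta'}$ have the same $2$-slice.

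We may thus lower an entry which is at least $4$ when the sum is at least $6$, and raise an entry which is at most $0$ when the sum is at most $6$. One of these moves is available for any triple outside $\{1,2,3\}^3$. This is clear if both kinds of entry are present. If only the first kind is present, the sum is at least $6$, and if only the second, it is at most $6$. Starting from $X=X_{(d_1,d_2,d_3)}$, we therefore reach the $2$-slice $X_{(d_1',d_2',d_3')}$.
\end{proof}

\end{document}
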